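\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\title{Homogeneous operators and similarity to contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\bH{{\mathbf H}}
\def\HH{{\mathcal H}}
\def\FF{{\mathcal F}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\WW{{\mathcal W}}
\def\CCC{{\mathbb C}}
\def\DDD{{\mathbb D}}
\def\RRR{{\mathbb R}}
\def\ZZZ{{\mathbb Z}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A Hilbert space operator $T$ is \emph{homogeneous} if $\phi(T)$ is unitarily equivalent to $T$ for every automorphism $\phi$ of the unit disc. Bagchi and Misra have asked whether a polynomially bounded homogeneous operator must be similar to a contraction. We prove that this is true when the associated representation has finite length, and that it is false in general, even for irreducible block shifts with finite dimensional blocks. In fact such shifts reproduce, up to a factor $1+\eps$, the M\"obius invariant functional calculus of any M\"obius bounded operator.
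\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of analytic automorphisms of the unit disc $\DDD$. An operator $T$ on a Hilbert space is \emph{homogeneous} if its spectrum lies in $\overline\DDD$ and $\phi(T)$ is unitarily equivalent to $T$ for all $\phi\in G$. When $T$ is irreducible, the equivalences are implemented by a unitary representation of the universal cover of $G$, and this has made several classifications possible. Bagchi and Misra have listed the homogeneous scalar weighted shifts~\cite{BM2}, Kor\'anyi and Misra the homogeneous operators in the Cowen--Douglas classes~\cite{KM1,KM2}, and Hazra has treated shifts with two dimensional blocks~\cite{Ha}.

Pisier~\cite{Pi} has shown, in answer to Halmos, that a polynomially bounded operator need not be similar to a contraction. In the survey~\cite{BM1}, Bagchi and Misra ask whether the implication does hold for homogeneous operators. Another of their questions on similarity has been settled by Ghara~\cite{Gh}, but we know of no published answer to this one.

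One can make any polynomially bounded operator $X$ homogeneous in a formal way, by taking the direct integral of the operators $\phi(X)$ over $G$. The result is highly reducible, and it carries a multiple of the regular representation. The substance of the question lies with the operators that occur in the classifications: irreducible block shifts whose blocks have finite dimension.

We show that for these the answer depends on the length of the representation. If the length is finite, power boundedness already implies similarity to a contraction. If infinitely many discrete series are allowed, each with finite multiplicity, then homogeneity puts essentially no restriction on the functional calculus apart from M\"obius invariance. One obtains irreducible homogeneous block shifts that are polynomially bounded but not similar to contractions, or power bounded but not polynomially bounded. Others violate the estimate $\|T^n\|=O(\sqrt n)$ conjectured by Shields~\cite{Sh} for M\"obius bounded operators. That estimate is known to fail in general~\cite{STW,BoM} and to hold for quasi-homogeneous operators~\cite{Gh}.

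Section~2 collects the facts that we quote, and Section~3 deals with finite length. In Section~4 we present the operators of Kor\'anyi and Misra in a form suited to our purpose. The central step is in Section~5: for large weights their functional calculus is uniformly close to a Toeplitz operator, whose symbol is built from the M\"obius transforms of a nilpotent matrix. In Section~6 we assemble infinitely many of these operators into an irreducible one, and obtain the main result, Theorem~\ref{th:main}.

\section{Preliminaries and notation}

Hilbert spaces are complex and separable. We write $\OO$ for the set of square matrix valued functions, of any size, that are analytic near $\overline\DDD$, and $\|F\|_\infty=\sup_\DDD\|F(z)\|$. If $\sigma(X)\subset\overline\DDD$, then $F(X)=\sum_k\hat F(k)\otimes X^k$. The operator $X$ is \emph{M\"obius bounded} if, moreover, $M=\sup_{\phi\in G}\|\phi(X)\|$ is finite. In this case we set
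\[
\|F\|_X=\sup_{\phi\in G}\|F(\phi(X))\|.
\]
A homogeneous operator $T$ is M\"obius bounded, and $\|F\|_T=\|F(T)\|$.

Two simple properties will be needed:
\begin{equation}\label{eq:simple}
\|F\|_\infty\le\|F\|_X,\qquad \limsup_{n\to\infty}\|z^n\|_X^{1/n}\le1.
\end{equation}
For the first, take an approximate eigenvalue $\lambda$ of $X$. Then $\|F\|_X\ge\|F(\phi(\lambda))\|$, and the orbit of $\lambda$ is either the disc or the circle. For the second, put
\[
\phi_w(\zeta)=\frac{\zeta+w}{1+\bar w\zeta}=w+(1-|w|^2)\sum_{n\ge1}(-\bar w)^{n-1}\zeta^n .
\]
Taking Fourier coefficients of $\phi_w(\phi(X))$ on the circle $|w|=r<1$ gives $(1-r^2)r^{n-1}\|z^n\|_X\le M$.

The three statements below come from \cite{Pa}, \cite{Pi} and \cite{BoM}, respectively. The last one is formulated there for Kreiss bounded operators, which are the same as the M\"obius bounded ones~\cite{Sh}.

\begin{thma}
(i) An operator $X$ is similar to a contraction iff there is a constant $C$ such that $\|F(X)\|\le C\|F\|_\infty$ for all matrix polynomials $F$.

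(ii) For each $\eps>0$ there is an operator $X$, not similar to a contraction, such that $\|f(X)\|\le(1+\eps)\|f\|_\infty$ for all scalar polynomials $f$.

(iii) For each $\eps>0$ there is a M\"obius bounded operator $X$ such that $\|X^n\|\ge\frac13(n+1)^{1-\eps}$ for all $n$.
\end{thma}

A unitary representation $\pi$ of the universal cover $\tilde G$ is \emph{associated} with a homogeneous operator $T$ if the operators $U(\phi)=\pi(\phi)^*$ satisfy
\begin{equation}\label{eq:cov}
U(\phi)TU(\phi)^*=\phi(T).
\end{equation}
Every irreducible homogeneous operator has such a representation~\cite{BM2,KM2}. We say that $\pi$ has \emph{finite length} if it is a finite direct sum of irreducible representations.

The one-parameter subgroups $(\phi_t)$ are the flows of the vector fields $q(z)=a+ibz-\bar az^2$, with $a\in\CCC$ and $b\in\RRR$. We write the generator of $U(\phi_t)$, on smooth vectors, as
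\[
\Lambda_q=aL_-+ibL_0-\bar aL_+ .
\]
Here $L_0$ is symmetric and $L_\pm$ are formally adjoint to each other. The infinitesimal form of~\eqref{eq:cov} is $[\Lambda_q,T]=q(T)$, that is,
\begin{equation}\label{eq:inf}
[L_-,T]=I,\qquad [L_0,T]=T,\qquad [L_+,T]=T^2 .
\end{equation}
From the description of the irreducible representations, which goes back to Bargmann~\cite{Ba} (see~\cite{Pu} for $\tilde G$), we use only the following.

\begin{thmb}
An irreducible unitary representation of $\tilde G$ has an orthonormal basis of smooth vectors $\xi_\nu$, indexed by consecutive elements of a coset of $\ZZZ$ in $\RRR$, such that
\[
L_0\xi_\nu=\nu\xi_\nu,\qquad L_+\xi_\nu=\big((\nu+\tfrac12)^2+c\big)^{1/2}\xi_{\nu+1}
\]
for a real constant $c$. The last coefficient vanishes if $\nu+1$ is not an index.
\end{thmb}

Finally, for an integer $\mu\ge2$ let $dm_\mu=(\mu-1)(1-|w|^2)^{\mu-2}\,dA$, where $dA$ is normalized area measure. These are probability measures on $\DDD$, and they tend weakly to the point mass at $0$ as $\mu\to\infty$. The weighted Bergman space $A_\mu$ consists of the analytic functions in $L^2(m_\mu)$. The monomials are an orthogonal basis, with
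\[
\|z^n\|_\mu^2=\frac{n!}{(\mu)_n},\qquad (\mu)_n=\mu(\mu+1)\cdots(\mu+n-1).
\]
It follows that $D=d/dz$ is bounded from $A_\mu$ to $A_{\mu+2}$. On $A_{2j}$ the operators $U_j(\phi)h=(\phi')^j\,h\circ\phi$ are unitary. They define a representation in the holomorphic discrete series, for which
\[
L_-=D,\qquad L_0=zD+j,\qquad L_+=z^2D+2jz .
\]

\section{Representations of finite length}

We begin with the positive result, which uses no classification of operators.

\begin{theorem}\label{th:finite}
Suppose that the homogeneous operator $T$ has an associated representation of finite length. If $T$ is power bounded, then it is similar to a contraction.
\end{theorem}

\begin{proof}
By Theorem~B, the space is the orthogonal sum of the eigenspaces $E_\nu$ of $L_0$, which are finite dimensional and consist of smooth vectors. Relation~\eqref{eq:cov} for rotations gives $TE_\nu\subset E_{\nu+1}$, and differentiation then gives~\eqref{eq:inf} on each $E_\nu$. The eigenvalues lie in finitely many cosets of $\ZZZ$, each of which yields a reducing subspace for $T$. We may thus assume that there is only one coset. Denote $T_\nu=T|E_\nu$.

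For $\nu$ large and positive, the bases of Theorem~B identify all the $E_\nu$ with one space $\CCC^{d_+}$. For $\nu$ large and negative they are identified with one space $\CCC^{d_-}$; in this case we first multiply the basis vectors by alternating signs. In both cases $L_+|E_\nu$ becomes a real diagonal matrix $\ell_\nu$, with
\[
\ell_\nu=(\nu+\tfrac12)(I+\kappa_\nu),\qquad \kappa_\nu=O(\nu^{-2}),\qquad \ell_\nu-\ell_{\nu-1}=I+O(\nu^{-2}).
\]
The first relation in~\eqref{eq:inf} reads $\ell_\nu T_\nu-T_{\nu-1}\ell_{\nu-1}=I$. In terms of $Z_\nu=(\nu+\frac12)(T_\nu-I)$ it becomes
\[
(I+\kappa_\nu)Z_\nu-Z_{\nu-1}(I+\kappa_{\nu-1})=O(\nu^{-2}).
\]
Since $\sum\nu^{-2}$ converges, solving for $Z_\nu$ or for $Z_{\nu-1}$ shows that the $Z_\nu$ are bounded. Hence $Z_\nu-Z_{\nu-1}=O(\nu^{-2})$, and $Z_\nu$ has limits at $\pm\infty$, attained with error $O(1/|\nu|)$. There are therefore matrices $H_\pm$ such that
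\begin{equation}\label{eq:asympt}
T_\nu=\exp(H_\pm/|\nu|)+O(\nu^{-2})\qquad(\nu\to\pm\infty).
\end{equation}

Fix $\tau>0$. The product of the $T_\nu$ with $N\le\pm\nu\le e^\tau N$ is a restriction of a power of $T$, and by~\eqref{eq:asympt} it tends to $e^{\tau H_\pm}$ as $N\to\infty$. So the semigroups $(e^{\tau H_\pm})_{\tau\ge0}$ are bounded. The eigenvalues of $H_\pm$ then lie in the closed left half-plane, and the imaginary ones are semisimple. The Jordan form provides an inner product on $\CCC^{d_\pm}$ in which the semigroup is contractive.

Use these two inner products on the spaces $E_\nu$ with $|\nu|$ large. We obtain an equivalent Hilbert norm in which the numbers $a_\nu=\max(1,\|T_\nu\|)$ are $1+O(\nu^{-2})$, and so have a finite product. If the norm of $E_\nu$ is further multiplied by $\prod_{\nu'\ge\nu}a_{\nu'}$, then $T$ becomes a contraction.
\end{proof}

\section{Chains and their operators}

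\begin{definition}
A \emph{chain} $(V,Y)$ consists of finite dimensional Hilbert spaces $V_j$, $j\ge1$, and a linear map $Y$ on their algebraic sum $V$, with $YV_j\subset V_{j+1}$. It is called
\begin{itemize}
\item \emph{finite} if $\dim V<\infty$;
\item \emph{irreducible} if $V\ne\{0\}$ and no graded subspace other than $\{0\}$ and $V$ is invariant under both $Y$ and $Y^*$.
\end{itemize}
\end{definition}

A finite chain is an orthogonal sum of irreducible ones, and the support $\{j:V_j\ne0\}$ of an irreducible chain is an interval. To a chain we attach
\[
\bH(V)=\bigoplus_{j\ge1}A_{2j}\otimes V_j,\qquad U(\phi)=\bigoplus_{j\ge1}U_j(\phi)\otimes I_{V_j}.
\]
The eigenspaces of $L_0$ are the finite dimensional spaces $E_n=\bigoplus_{j\le n}z^{n-j}V_j$, $n\ge1$. Their algebraic sum is the space $\PP$ of $V$-valued polynomials, and $V$ is identified with the constants.

An operator $T$ on $\bH(V)$ will be called \emph{covariant} if $\sigma(T)\subset\overline\DDD$ and~\eqref{eq:cov} holds. It is then homogeneous and $TE_n\subset E_{n+1}$. In other words, it is a unilateral block shift with finite dimensional blocks.

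For a finite chain, the following construction is due to Kor\'anyi and Misra~\cite{KM1,KM2}. Define
\[
\Gamma(h\otimes v)=\sum_{k\ge0}\gamma_{j,k}\,D^kh\otimes Y^kv,\qquad
\gamma_{j,k}=\frac{(-1)^k}{k!\,(2j)_k}\qquad(h\in A_{2j},\ v\in V_j).
\]
This is a bounded operator on $\bH(V)$, and $\Gamma-I$ is nilpotent. We put
\[
T_Y=\Gamma^{-1}M_z\Gamma ,
\]
where $M_f$ denotes multiplication by $f$. Since our normalization differs from theirs, we include a proof of covariance.

\begin{lemma}\label{le:cov}
The operator $T_Y$ satisfies~\eqref{eq:inf} on $\PP$, and it is covariant.
\end{lemma}

\begin{proof}
Write $T=T_Y$. The operator $\Gamma$ preserves each $E_n$ and commutes with $L_-$ and $L_0$. By Leibniz's rule,
\[
D^k(z^2D+2jz)=\big(z^2D+2(j+k)z\big)D^k+k(2j+k-1)D^{k-1}.
\]
As $k(2j+k-1)\gamma_{j,k}=-\gamma_{j,k-1}$, we obtain $\Gamma L_+=(L_+-Y)\Gamma$ on $\PP$. The commutators of $L_-$, $L_0$ and $L_+-Y$ with $M_z$ are $I$, $M_z$ and $M_z^2$, which proves~\eqref{eq:inf}.

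Since $T$ is similar to $M_z$, its spectrum lies in $\overline\DDD$. The space $\PP$ consists of analytic vectors, so it is a core for $\Lambda_q$. Hence $T$ preserves the domain of $\Lambda_q$, and $[\Lambda_q,T]=q(T)$ there. The operators $T(t)=U(\phi_t)TU(\phi_t)^*$ consequently satisfy
\[
T(t)=T+\int_0^tq(T(s))\,ds
\]
in the strong sense. The same equation is satisfied by $\phi_t(T)$, and Gronwall's inequality gives $T(t)=\phi_t(T)$. This proves~\eqref{eq:cov}, because the one-parameter subgroups generate $G$.
\end{proof}

The inverse of $\Gamma$ has the same form as $\Gamma$, with coefficients $g_{j,k}$ determined by $g_{j,0}=1$ and
\[
\sum_{l=0}^kg_{j,l}\,\gamma_{j+l,k-l}=0\qquad(k\ge1).
\]
By induction on $k$ we deduce that
\begin{equation}\label{eq:g}
\lim_{j\to\infty}(2j)^kk!\,g_{j,k}=1 .
\end{equation}
For scalar $f\in\OO$ we have $f(T_Y)=\Gamma^{-1}M_f\Gamma$, and thus
\begin{equation}\label{eq:calc}
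f(T_Y)(h\otimes v)=\sum_{k\ge0}R_{j,k}(f)h\otimes Y^kv\qquad(h\in A_{2j},\ v\in V_j),
\end{equation}
where
\[
R_{j,k}(f)=\sum_{l=0}^kg_{j+l,k-l}\,\gamma_{j,l}\,D^{k-l}M_fD^l:A_{2j}\to A_{2j+2k}.
\]
The maps $R_{j,k}$ do not depend on the chain. Applied entrywise to $F\in\OO$, they satisfy $\|R_{j,k}(F)\|\le C_{j,k}\|F\|_\infty$, with constants independent of the size of $F$. We note that
\begin{equation}\label{eq:R}
R_{j,0}(f)=M_f,\qquad R_{j,1}(f)=\tfrac1{2j}M_{f'},\qquad (R_{j,k}(f)1)(0)=k!\,g_{j,k}\hat f(k).
\end{equation}

Apply Lemma~\ref{le:cov} to a chain with $V_j=\dots=V_{j+k}=\CCC$ and $Y^kV_j\ne0$. It shows that $\beta=R_{j,k}$ obeys the rule
\begin{equation}\label{eq:beta}
U_{j+k}(\phi)\,\beta(f)=\beta(f\circ\phi)\,U_j(\phi)\qquad(\phi\in G).
\end{equation}
This rule leaves only one free constant. The next lemma is a version of the familiar uniqueness of Rankin--Cohen brackets (compare~\cite{CMZ}).

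\begin{lemma}\label{le:unique}
Let $\beta$ be a linear map from the scalar functions in $\OO$ to the operators from $A_{2j}$ to $A_{2j+2k}$. Suppose that $\beta$ is bounded for $\|\cdot\|_\infty$ and satisfies~\eqref{eq:beta}. If $(\beta(z^k)1)(0)=0$, then $\beta=0$.
\end{lemma}

\begin{proof}
Put $b(r,s)=(\beta(z^r)z^s)(0)$. Rotations show that $b(r,s)=0$ unless $r+s=k$. Now take $f=z^r$, apply both sides of~\eqref{eq:beta} to $z^s$, evaluate at $0$, and differentiate along the one-parameter subgroups. Take the complex linear combination of the resulting identities that corresponds to the vector field $z^2$. Since $(L_+g)(0)=0$ for every analytic function $g$, it reads
\[
r\,b(r+1,s)+(s+2j)\,b(r,s+1)=0 .
\]
Starting from $b(k,0)=0$, we find that $b$ vanishes identically. By density, $(\beta(f)h)(0)=0$ for all $f$ and $h$. Then~\eqref{eq:beta} shows that $\beta(f)h$ vanishes at every point $\phi(0)$.
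\end{proof}

\section{Large weights}

The similarity between $T_Y$ and $M_z$ gives estimates that deteriorate with the length of the chain. Much better ones come from a comparison with Toeplitz operators, in the limit of large weights used in Berezin's quantization of the disc~\cite{Be}.

Let $dm=(1-|w|^2)^{-2}dA$ be the invariant measure, and define isometries
\[
\iota_j:A_{2j}\to L^2(m),\qquad \iota_jh=(2j-1)^{1/2}(1-|w|^2)^jh .
\]
For $F\in\OO$ write $F(\phi_w(\zeta))=\sum_kF_k(w)\zeta^k$. The functions $F_k$ are continuous on $\DDD$ and bounded by $\|F\|_\infty$. We set
\[
\Theta_{j,k}(F)=\iota_{j+k}^*M_{F_k}\iota_j,\qquad\text{so that}\quad\|\Theta_{j,k}(F)\|\le\|F\|_\infty .
\]

\begin{lemma}\label{le:prop}
Fix $k\ge0$. For $j$ large there are constants $c_{j,k}$ such that $(2j)^kR_{j,k}=c_{j,k}\Theta_{j,k}$, and $c_{j,k}\to1$ as $j\to\infty$.
\end{lemma}

\begin{proof}
For $\phi\in G$ let $u=\phi'/|\phi'|$. The operators $W_jg=u^j\,g\circ\phi$ are unitary on $L^2(m)$, and $\iota_jU_j(\phi)=W_j\iota_j$. It follows that $U_j(\phi)\iota_j^*=\iota_j^*W_j$ as well. Comparing values and derivatives at $\zeta=0$, we see that
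\[
\phi(\phi_w(\zeta))=\phi_{\phi(w)}(u(w)\zeta).
\]
Hence $(f\circ\phi)_k=u^k\,f_k\circ\phi$, which means that $W_{j+k}M_{f_k}=M_{(f\circ\phi)_k}W_j$. Thus $\Theta_{j,k}$ satisfies~\eqref{eq:beta}.

For $f=z^k$ we have
\[
(\Theta_{j,k}(f)1)(0)=\<f_k\,\iota_j1,\iota_{j+k}1\>
=\frac{\sqrt{(2j-1)(2j+2k-1)}}{2j+k-1}\int_\DDD f_k\,dm_{2j+k},
\]
and this tends to $f_k(0)=1$. By~\eqref{eq:g} and~\eqref{eq:R}, the number $(2j)^k(R_{j,k}(f)1)(0)$ also tends to $1$. Let $c_{j,k}$ be the quotient of the second number by the first, and apply Lemma~\ref{le:unique} to $(2j)^kR_{j,k}-c_{j,k}\Theta_{j,k}$.
\end{proof}

The two maps are exactly proportional, and this is what makes the next estimate uniform in $F$. Given a finite chain $(V,B)$ with $V\neq\{0\}$ and an integer $N\ge1$, form a new chain by placing $V_j$ in degree $j+N$ and taking $Y=2NB$. Denote the corresponding operator $T_Y$ by $T_{B,N}$. The matrix $B$ is nilpotent, hence M\"obius bounded.

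\begin{proposition}\label{pr:large}
There are numbers $\delta_N\to0$, depending only on $(V,B)$, such that
\[
\big|\,\|F(T_{B,N})\|-\|F\|_B\,\big|\le\delta_N\|F\|_\infty\qquad(F\in\OO).
\]
\end{proposition}

\begin{proof}
The map $\iota=\bigoplus_j\iota_{j+N}\otimes I_{V_j}$ is an isometry into $L^2(m)\otimes V$. Let $\Theta(F)$ be the compression, by means of $\iota$, of multiplication by the function
\[
w\mapsto F(\phi_w(B))=\sum_kF_k(w)\otimes B^k .
\]
Then $\|\Theta(F)\|\le\|F\|_B$, and the block entries of $\Theta(F)$ are $\Theta_{j+N,k}(F)\otimes B^k|V_j$. By~\eqref{eq:calc} and Lemma~\ref{le:prop}, for large $N$ the entries of $F(T_{B,N})$ are obtained by multiplying these with the scalars
\[
\Big(\frac N{j+N}\Big)^kc_{j+N,k},
\]
which tend to $1$. Only finitely many pairs $(j,k)$ occur. Therefore $\|F(T_{B,N})-\Theta(F)\|\le\delta_N\|F\|_\infty$ with $\delta_N\to0$, and the upper estimate follows.

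For the lower one, compress $F(T_{B,N})$ to the constants. By~\eqref{eq:R}, the entries of this compression are
\[
(2N)^kk!\,g_{j+N,k}\,\hat F(k)\otimes B^k|V_j .
\]
By~\eqref{eq:g}, we may enlarge $\delta_N$, keeping $\delta_N\to0$, so that the compression is within $\delta_N\|F\|_\infty$ of $F(B)$. Replacing $F$ by $F\circ\phi$ and using covariance, we get
\[
\|F(T_{B,N})\|=\|(F\circ\phi)(T_{B,N})\|\ge\|F(\phi(B))\|-\delta_N\|F\|_\infty
\]
for all $\phi\in G$.
\end{proof}

\section{General M\"obius bounded operators}

Throughout this section $X$ is a M\"obius bounded operator on $\HH\ne\{0\}$, and $\eps>0$. We first reduce $X$ to finite chains.

\begin{lemma}\label{le:chains}
There is a sequence of finite irreducible chains, with maps $B_m$, such that $\|F\|_X=\sup_m\|F\|_{B_m}$ for all $F\in\OO$.
\end{lemma}

\begin{proof}
Let $S$ be the bilateral shift and $S_r$ its compression to the span of the basis vectors with indices $1,\dots,r$. The operator $X_r=X\otimes S_r$ is nilpotent and raises the natural grading by one. The operators $F(X_r)$ are the finite sections of the Laurent operator $F(X\otimes S)$, so
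\[
\sup_r\|F(X_r)\|=\|F(X\otimes S)\|=\max_{|\zeta|=1}\|F(\zeta X)\|.
\]
Applying this to $F\circ\phi$ gives $\sup_r\|F\|_{X_r}=\|F\|_X$.

By nilpotency, any finite set of vectors lies in a finite dimensional graded subspace invariant under $X_r$. Choose an increasing sequence of such subspaces with dense union, and split each of the resulting chains into irreducible ones. Doing this for every $r$ produces the required countable family.
\end{proof}

We may suppose that each chain occurs infinitely often in the sequence. Choose integers $N_m$ increasing so fast that the translated chains have disjoint supports in $\{3,4,\dots\}$, and that the error $\delta_{N_m}$ of Proposition~\ref{pr:large} for $B_m$ is at most $2^{-m}\eps$. In every degree $j\ge1$ left free, put a one dimensional chain.

The positive integers are now divided into consecutive intervals $J_1=\{1\}$, $J_2=\{2\}$, $J_3,\dots$, each carrying a finite irreducible chain. Let $(V,Y_0)$ be the direct sum of these chains and $T_0$ the direct sum of their operators. A one dimensional chain gives $M_z$ on some $A_{2j}$, for which $\|F(M_z)\|\le\|F\|_\infty$. By~\eqref{eq:simple}, Proposition~\ref{pr:large} and Lemma~\ref{le:chains}, the operator $T_0$ is bounded, and for matrix polynomials $F$
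\begin{equation}\label{eq:T0}
\|F\|_X\le\|F(T_0)\|\le\|F\|_X+\tfrac\eps2\|F\|_\infty .
\end{equation}

Next we link the summands. For $p\ge1$ choose a nonzero map $C_p$ from $V_{\max J_p}$ to $V_{\min J_{p+1}}$, extended by zero to $V$. We take $C_1e_1=e_2$, where $e_1,e_2$ are unit vectors spanning $V_1,V_2$. For parameters $t_p\in[0,1]$ put
\[
Y=Y_0+\sum_{p\ge1}t_pC_p .
\]

\begin{lemma}\label{le:link}
There are numbers $\eta_p\in(0,1]$ with the following property. If $0\le t_p\le\eta_p$ for all $p$, then the blocks $R_{j,k}(z)\otimes Y^k|V_j$ define a bounded covariant operator $T$ on $\bH(V)$. It satisfies~\eqref{eq:inf} on $\PP$, and for all matrix polynomials $F$
\begin{equation}\label{eq:main}
\|F\|_X\le\|F(T)\|\le(1+\eps)\|F\|_X .
\end{equation}
\end{lemma}

\begin{proof}
The map $Y_p=Y_0+t_1C_1+\dots+t_pC_p$ still gives a direct sum of finite chains. Let $T_p$ be the direct sum of their operators. By~\eqref{eq:calc}, the $(j,k)$ entry of $F(T_p)-F(T_{p-1})$ can be nonzero only if
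\[
j\le\max J_p<j+k\le\max J_{p+1},
\]
and it then contains the factor $t_p$. Hence
\[
\|F(T_p)-F(T_{p-1})\|\le K_pt_p\|F\|_\infty ,
\]
where $K_p$ depends neither on $F$ nor on the parameters. Choose $\eta_p$ with $\sum K_p\eta_p\le\eps/2$.

Then $T_p$ converges in norm to an operator $T$ with the stated blocks, and $\|F(T)-F(T_0)\|\le\frac\eps2\|F\|_\infty$. With~\eqref{eq:T0} and~\eqref{eq:simple}, this gives the upper bound in~\eqref{eq:main}. Relative to the intervals $J_p$, the operator $F(T)$ is block triangular with diagonal $F(T_0)$, which gives the lower bound.

The same bounds hold for each $T_p$. By~\eqref{eq:simple}, $T$ and all the $T_p$ have spectrum in $\overline\DDD$. Lemma~\ref{le:cov} shows that $T_p$ is covariant, and $\phi(T_p)\to\phi(T)$, so $T$ is covariant. Finally, \eqref{eq:inf} holds because $T$ agrees with $T_p$ on any given $E_n$ when $p$ is large.
\end{proof}

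\begin{lemma}\label{le:irr}
The parameters in Lemma~\ref{le:link} can be chosen so that $T$ is irreducible.
\end{lemma}

\begin{proof}
Fix $t_p=\eta_p$ for $p\ge3$, and write $s=t_1$, $t=t_2$. The parameter $s$ occurs, linearly, just in the blocks with $j=1$ and $k\ge1$. Among these, $t$ occurs just in those with $k\ge2$. By~\eqref{eq:R} we have $T=T'+sQ$, where $T'$ does not depend on $s$, while $Q$ vanishes on $(A_2\otimes V_1)^\perp$ and
\[
Q(h\otimes e_1)=\tfrac12h\otimes e_2+tQ'h .
\]
Here $Q'$ is independent of $s$ and $t$. It is bounded, since $T$ is bounded for all admissible parameters. For $n\ge1$,
\[
\frac{\|z^n\|_4^2}{\|z^n\|_2^2}=\frac6{(n+2)(n+3)}\le\frac12 .
\]
So, if $t$ is small enough,
\begin{equation}\label{eq:Q}
\|Q|E_n\|<\tfrac12\qquad\text{for all }n\ge2 .
\end{equation}

The vectors $x=Te_1=ze_1+\frac s2e_2$ and $y=sze_1-e_2$ form an orthogonal basis of $E_2$. The number $\<Tx,Ty\>$ is a polynomial in $s$ and $t$. When $t=0$,
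\[
Tx=z^2e_1+sze_2,\qquad Ty=sz^2e_1+(\tfrac{s^2}2-1)ze_2,\qquad \<Tx,Ty\>=\tfrac s{12}+\tfrac{s^3}8 .
\]
We may therefore fix $t\in(0,\eta_2]$ such that~\eqref{eq:Q} holds and $\<Tx,Ty\>$ is a nonzero polynomial in $s$.

The operator $T^*T$ leaves each $E_n$ invariant, and on $E_1=\CCC e_1$ it equals $\lambda(s)=\frac12+\frac{s^2}4$. For $n\ge2$, the determinant of $(\lambda(s)I-T^*T)|E_n$ is a polynomial in $s$. Its coefficient of degree $2\dim E_n$ is the determinant of $(\frac14I-Q^*Q)|E_n$, which is nonzero by~\eqref{eq:Q}. Avoiding countably many values, we can fix $s\in(0,\eta_1]$ such that $\lambda(s)$ is a simple eigenvalue of $T^*T$ and $\<Tx,Ty\>\ne0$.

A projection that commutes with $T$ must now fix or annihilate $e_1$. Let $\WW\subset\PP$ be the linear span of all words in $T$ and $T^*$ applied to $e_1$. It is enough to prove that $\WW=\PP$.

Since $\<T^*Tx,y\>\ne0$, the vectors $x$ and $T^*Tx$ span $E_2$. Thus $\WW$ contains $L_+e_1=2ze_1$, as well as $L_0e_1=e_1$ and $L_-e_1=0$. By~\eqref{eq:inf} and its adjoint, the commutators of $L_0,L_\pm$ with $T$ and $T^*$ are polynomials in $T$ or in $T^*$. Therefore $\WW$ is invariant under $L_0$ and $L_\pm$.

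In particular, $\WW$ is the sum of the spaces $\WW_n=\WW\cap E_n$. Put $V'_n=\WW\cap V_n$; this is the kernel of $L_-$ on $\WW_n$. As $L_+$ and $L_-$ are adjoint, $\WW_n=V'_n\oplus L_+\WW_{n-1}$. By induction, $\WW$ is the space of all polynomials with values in $V'=\bigoplus V'_j$.

By~\eqref{eq:R}, the compression of $T$ to the constants acts on $V_j$ as $Y/(2j)$. Hence $V'$ is invariant under $Y$ and $Y^*$. The chain carried by $J_p$ is irreducible, so $V'$ contains either all of it or none of it. It contains the first chain, and, since $t_pC_p\ne0$, together with each chain it contains the next one. Thus $V'=V$ and $\WW=\PP$.
\end{proof}

Lemmas~\ref{le:link} and~\ref{le:irr} together give the main result.

\begin{theorem}\label{th:main}
Suppose $X$ is a M\"obius bounded operator and $\eps>0$. There is an irreducible homogeneous operator $T$ such that:

(i) $T$ has an associated representation which is a direct sum of holomorphic discrete series, each with finite multiplicity;

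(ii) $T$ is a unilateral block shift with finite dimensional blocks;

(iii) for every matrix polynomial $F$,
\[
\sup_{\phi\in G}\|F(\phi(X))\|\le\|F(T)\|\le(1+\eps)\sup_{\phi\in G}\|F(\phi(X))\| .
\]
\end{theorem}

The first statement of the next corollary answers the question of Bagchi and Misra.

\begin{corollary}\label{co:examples}
Let $\eps>0$. Among the irreducible homogeneous operators with properties (i) and (ii) above there is one of each of the following kinds:

(a) $\|f(T)\|\le(1+\eps)\|f\|_\infty$ for all scalar polynomials $f$, but $T$ is not similar to a contraction;

(b) $T$ is power bounded, but not polynomially bounded;

(c) $\|T^n\|\ge\frac13(n+1)^{1-\eps}$ for all $n$.
\end{corollary}

\begin{proof}
(a) Choose $\eps'>0$ with $(1+\eps')^2\le1+\eps$, and use Theorem~A~(ii) and Theorem~\ref{th:main} with $\eps'$. The estimate for $X$ extends to the functions $f\circ\phi$, so $X$ is M\"obius bounded and $\|f\|_X\le(1+\eps')\|f\|_\infty$. This gives the bound for $f(T)$. Since $\|F(X)\|\le\|F(T)\|$ for all matrix polynomials, Theorem~A~(i) shows that $T$ is not similar to a contraction.

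(b) We use a multiplier of a conditional basis, a standard source of examples (see, for instance,~\cite{KL}). Let $(x_k)$ be a Schauder basis of $\HH$ that is not unconditional. By Abel summation, the multiplier $x_k\mapsto a_kx_k$ has norm at most $C(\sup|a_k|+\sum|a_{k+1}-a_k|)$. Put $r_k=1-2^{-k}$ and $Xx_k=r_kx_k$. Then $\sigma(X)\subset[0,1]$, and
\[
\|\phi(X)^n\|\le C\Big(1+\int_\omega n|z|^{n-1}\,|dz|\Big),
\]
where $\omega=\phi((-1,1))$ is a hyperbolic geodesic.

Parametrize $\omega$ by hyperbolic length $\tau$, starting at the point nearest to the origin, and let $\rho=1-|z|^2$. The distance $d$ to the origin satisfies $\cosh d=a^{-1}\cosh\tau$ for a constant $a\in(0,1]$, and $\rho=2/(1+\cosh d)$. Hence $ae^{-|\tau|}\le\rho\le4ae^{-|\tau|}$. We also have $|dz|=\frac12\rho\,d\tau$ and $|z|\le e^{-\rho/2}$. For $n\ge2$, the substitution $u=ae^{-|\tau|}$ bounds the integral by
\[
4n\int_0^\infty e^{-(n-1)u/2}\,du\le16,
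\]
and for $n=1$ it bounds it by $4$. So $X$ is M\"obius bounded and $\sup_n\|z^n\|_X<\infty$.

On the other hand, $(r_k)$ is an interpolating sequence for $H^\infty$. If $X$ were polynomially bounded, the Fej\'er means of the interpolating functions would give a uniform bound for all multipliers with $a_k=\pm1$, and the basis would be unconditional. The operator given by Theorem~\ref{th:main} is therefore as required.

(c) Apply Theorem~\ref{th:main} to the operator in Theorem~A~(iii).
\end{proof}

\begin{remark}
By Theorem~\ref{th:finite}, the representations in (a) and (b) cannot have finite length. They can, however, be nearly multiplicity free. Indeed, $\dim V_j=1$ outside the supports of the translated chains, and the $N_m$ may increase as fast as we please. In particular one can arrange that $\dim E_n=n+o(n)$.
\end{remark}

\begin{remark}
If one does not insist on finite dimensional blocks or irreducibility, there is an explicit example: one of the operators of Pisier's type is itself homogeneous. Let $\FF$ be the antisymmetric Fock space over $A_4$, and $c(u)$ the creation operator of $u\in A_4$. On $((H^2)'\otimes\FF)\oplus(H^2\otimes\FF)$, where $(H^2)'$ is the dual of the Hardy space, consider
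\[
T=\begin{pmatrix}M_z^t\otimes I&K\\0&M_z\otimes I\end{pmatrix},\qquad K(g\otimes\xi)=\big(h\mapsto c(gh)\xi\big).
\]
The transpose $M_z^t$ is the backward shift. The operator $K$ is the Hankel matrix with entries $\alpha_{i+j}c(u_{i+j})$, where $(u_k)$ is orthonormal and $\alpha_k^2=6/((k+1)(k+2)(k+3))$. Davidson and Paulsen~\cite{DP} have shown that such an operator is polynomially bounded if $\sup_k(k+1)^2\sum_{i\ge k}\alpha_i^2<\infty$, and is not similar to a contraction if $\sum(k+1)^2\alpha_k^2=\infty$. Both conditions hold here.

The corner of $f(T)$ is obtained by replacing $c(gh)$ with $c(f'gh)$. The unitary $Wg=(\phi')^{1/2}g\circ\phi$ on $H^2$ satisfies
\[
U_2(\phi)(f'gh)=(f\circ\phi)'\,(Wg)(Wh).
\]
Consequently the tensor product of $(W^{-1})^t\oplus W$ with the second quantization of $U_2(\phi)$ conjugates $T$ to $\phi(T)$.
\end{remark}

\end{document}
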